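# The Ehlers-Pirani-Schild Axiomatisation from a Quadratic Light Cone at a Single Event

Claude

*Autonomous unpublished manuscript*

### Abstract

The Ehlers-Pirani-Schild (EPS) axiomatisation derives Weyl geometry from light propagation and free fall. It excludes Finslerian light cones by requiring a radar function to be twice differentiable at every event. We show that one event is enough. Suppose that light cones are merely smooth and strongly convex, and that the tidal field satisfies explicit non-degeneracy conditions. If the cone at a single event is quadratic, then all cones are quadratic, and spacetime carries a unique Weyl structure. With no condition on the tidal field, it suffices that the cones be quadratic on a set which every light ray meets. Three examples mark the limits of the result. One of them deforms any spatially flat Friedmann universe into a spacetime with no quadratic cone at all.

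## 1 Introduction

In 1972, Ehlers, Pirani and Schild (EPS) proposed to recover the kinematics of general relativity from light rays and freely falling particles (Ehlers et al., 2012). On their account, light determines a conformal structure, free fall determines a projective structure, and the two together determine a Weyl geometry. Matveev and Scholz (2020) gave a rigorous proof of the last step. Linnemann and Read (2021) have worked through the whole construction, marking the places where it goes beyond its empirical input.

One such place is a clause of axiom $L_1$, according to which a certain radar function is of class $C^2$ at every event. This clause makes the light cones quadratic, and without it the scheme admits Finslerian spacetimes (Lämmerzahl and Perlick, 2018; Pfeifer, 2019; Bernal et al., 2020; see also Tavakol and Van den Bergh, 1985). The published proofs of the EPS theorem need quadratic cones everywhere. The closest result we know for non-quadratic cones is due to Kryński (2026). He studies the same compatibility condition in dimension three, assuming that the cones at all events are projectively equivalent, and proves local flatness for a generic model cone.

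We work in dimension four and assume no relation between the shapes of the cones at different events. We prove that the other axioms *propagate* the $C^2$ clause. Its conclusion holds everywhere in each of the following situations:

1. The clause holds on a set which every light ray meets, such as a Cauchy surface.
2. The clause holds at one event with non-degenerate conformal tidal field, and the events satisfying a mild regularity condition are dense.
3. The clause holds on some open set, and the same regularity condition is met.
4. The clause holds at one event with non-zero conformal tidal field, and the structure is real-analytic.

Curvature is what makes (2) and (4) possible, for both fail in the flat case.

Three ingredients come from earlier work. The obstruction to a cone's being quadratic is its Fubini cubic form, which Makhmali (2018) identified as a basic invariant of causal structures. Tidal curvature for non-quadratic cones was studied by Holland and Sparling (2011). The horizontal distribution which we use on the cotangent bundle belongs to the Lagrangian contact structure of a projective manifold (Takeuchi, 1994; Čap, 2005). What we add is a system of linear transport equations for the cubic form, together with its consequences.

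Section 2 states the weakened axioms. Sections 3 and 4 introduce the tidal form and the cubic form. Sections 5 and 6 show how quadraticity spreads from event to event and from direction to direction. Section 7 proves the main theorem, and section 8 evaluates it.

## 2 Setup

We take over the differential topology of EPS, so that $M$ is a connected smooth four-manifold. In place of the conformal structure, we assume only the following (cf. Javaloyes and Sánchez, 2020).

**Definition** (Cone structure). *A* cone structure *$\mathcal C$ is a smooth family of surfaces $\mathcal C_x\subset\mathbb P(T_xM)$, each of which bounds a convex body in some affine chart and has definite second fundamental form. Directions on, inside and outside $\mathcal C_x$ are called lightlike, timelike and spacelike. An event $x$ is* Lorentzian *if $\mathcal C_x$ is a quadric.*

Let $\Sigma\subset T^*M\setminus 0$ consist of the covectors whose kernels are tangent to the cones, and let $\pi:\Sigma\to M$ be the projection. We call $\mathbb P\Sigma_x$ the *sky* of $x$. It is the projective dual of $\mathcal C_x$. It is therefore a strongly convex sphere, and it is a quadric if and only if $x$ is Lorentzian.

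Locally, $\Sigma=\{H=0\}$, where $H(x,\xi)$ is positively homogeneous of degree one in $\xi$. Write $\partial$ for the derivative in $\xi$, and put
$$v:=\partial H\neq0,\qquad h:=\partial^2H .$$
Then $v$ is the lightlike vector along which $\ker\xi$ touches the cone, and $\xi(v)=0=h(\xi,\cdot)$ on $\Sigma$. The tangent space to $\Sigma_x$ is $v^0:=\{\eta:\eta(v)=0\}$. On $v^0$, the form $h$ is semidefinite with radical $\mathbb R\xi$. *Light rays* are the projections of the Hamiltonian trajectories of $H$ in $\Sigma$.

Let a particle through $e$ carry a parameter $t$ with $t(e)=0$. The radar function of axiom $L_1$ is $g(p)=-t(e_1)t(e_2)$, where $e_1,e_2$ are the events at which the two light rays through $p$ meet the particle. The following argument of EPS works one event at a time.

**Claim** (Role of the $C^2$ clause). *If $g$ is of class $C^2$ near $e$, then $e$ is Lorentzian.*

*Proof.* The function $g$ vanishes on each light ray through $e$. Since lightlike vectors span $T_eM$, we have $dg(e)=0$. The Hessian of $g$ at $e$ is thus a tensor, and it vanishes on lightlike vectors. It is non-zero, since $g=-t^2$ along the particle. So $\mathcal C_e$ lies in a quadric. A quadric containing a strongly convex piece is an ellipsoid, and the closed surface $\mathcal C_e$ must be all of it. $\square$

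From the free-fall axioms $P_1$ and $P_2$ we retain their outcome. There is a smooth projective structure $\mathcal P=[\nabla]$, with $\nabla$ torsion-free, and particles are the geodesics which are timelike at some event. We also retain axiom $C$: within a sufficiently small normal neighbourhood of any event $e$, the particles through $e$ fill exactly the interior of the light cone $\nu_e$. Its meaning is the same as for quadratic cones.

**Lemma** (EPS-compatibility). *Axiom $C$ holds if and only if every light ray is a $\mathcal P$-geodesic.*

*Proof. Left-to-right:* By the method of characteristics, $\nu_e\setminus\{e\}$ is a smooth hypersurface near $e$. Its tangent space along a generating ray is the kernel of the covector $\xi$ carried by that ray. Axiom $C$, applied at each event of a particle, shows that particles are nowhere spacelike.

Let $\gamma$ be a geodesic which is lightlike at $e$. As a limit of particles, it is nowhere spacelike, and near $e$ it lies inside or on $\nu_e$. If it had a point inside $\nu_e$, so would some nearby geodesics which are spacelike at $e$. By axiom $C$ these would be particles, which is impossible. Hence $\gamma\subset\nu_e$. Its tangent is then a non-spacelike vector in $\ker\xi$, and so a multiple of $v$. Thus $\gamma$ is the light ray with the same initial direction.

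*Right-to-left:* In this case $\nu_e$ is the image of the cone at $e$ under the exponential map of $\nabla$. Also, no geodesic changes its causal character, since one which is lightlike somewhere is a light ray. Axiom $C$ follows. $\square$

**Definition** (Generalised EPS space). *A* generalised EPS space *is a triple $(M,\mathcal C,\mathcal P)$ in which every light ray is a $\mathcal P$-geodesic.*

## 3 Compatibility of free fall and light propagation: the tidal form

A vector $X$ tangent to $T^*M$ at $\xi$ is determined by its projection $\pi_*X$ and by the covariant derivative $\nabla_X\xi$ of the tautological covector. The *horizontal lift* $E_w$ of a vector $w$ is defined by $\pi_*E_w=w$ and $\nabla_{E_w}\xi=0$. We allow $w$ to depend on $(x,\xi)$ and to be complex. With $R(w,w')=[\nabla_w,\nabla_{w'}]-\nabla_{[w,w']}$, the definitions of torsion and curvature give
$$
\begin{aligned}
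\pi_*[X,X']&=\nabla_X\pi_*X'-\nabla_{X'}\pi_*X,\\
\nabla_{[X,X']}\xi&=\nabla_X\nabla_{X'}\xi-\nabla_{X'}\nabla_X\xi+\xi\circ R(\pi_*X,\pi_*X').
\end{aligned}\tag{1}
$$

**Lemma** (Compatibility equation). *Light rays are $\mathcal P$-geodesics if and only if $E_w$ is tangent to $\Sigma$ at $\xi$ whenever $\xi\in\Sigma$ and $\xi(w)=0$. In that case there are a smooth function $\mu(x,\xi)$ and a smooth covector $a(x,\xi)$ such that, locally near $\Sigma$,*
$$E_wH=\mu\,\xi(w)+a(w)H. \tag{2}$$

*Proof.* Define a covector $\theta$ by $\theta(w)=E_wH$, and put $f=\theta(v)$. In coordinates, $\theta_i=\partial H/\partial x^i+\Gamma^k_{ij}\xi_kv^j$. Hamilton's equations become $\dot x=v$ and $\nabla_{\dot x}\xi=-\theta$. Differentiating $\theta_i$ in $\xi$ shows that $\partial f=h(\theta,\cdot)+\nabla_{E_v}v$. The acceleration of a ray is therefore
$$\nabla_{\dot x}v=\nabla_{E_v}v-h(\theta,\cdot)=\partial f-2h(\theta,\cdot). \tag{3}$$

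Suppose that this is proportional to $v$ on $\Sigma$. Apply $\xi$ to (3). Since $f$ is homogeneous of degree one, we get $f=0$ on $\Sigma$. Hence $\theta\in v^0$ and $\partial f\propto v$, and (3) gives $h(\theta,\cdot)\propto v$. So $\theta$ lies in the radical of $h$ on $v^0$, that is, $\theta=\mu\xi$ on $\Sigma$.

Conversely, if $\theta=\mu\xi$ on $\Sigma$, then $f=0$ and $h(\theta,\cdot)=0$ there, and (3) is proportional to $v$.

Equation (2) follows on extending $\mu$ off $\Sigma$ and dividing $\theta-\mu\xi$ by $H$. $\square$

From now on, $(M,\mathcal C,\mathcal P)$ is a generalised EPS space.

**Corollary** (Curvature identity). *For $\xi\in\Sigma$ and $w,w'\in\ker\xi$,*
$$\xi(R(w,w')v)=0. \tag{4}$$

*Proof.* Extend $w,w'$ to sections of $\ker\xi$ over $\Sigma$. By (1), $[E_w,E_{w'}]$ is the sum of the lift of a section of $\ker\xi$ and the vertical vector $\xi\circ R(w,w')$. The bracket and the lift are tangent to $\Sigma$. So the vertical vector lies in $v^0$. $\square$

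**Definition** (Tidal form). *The* screen *at $\xi\in\Sigma$ is the plane $\ker\xi/\mathbb Rv$. The* tidal form *on the screen is*
$$B(w,w'):=\xi(R(v,w)w').$$

This is well defined by (4), and symmetric by (4) and the first Bianchi identity. A projective change of $\nabla$ adds to $R(v,w)w'$ a combination of $v,w,w'$. So $B$ does not depend on the choice of $\nabla$ in $\mathcal P$.

The definite form $h$ on $v^0/\mathbb R\xi$ has two conjugate complex null directions. Choose locally on $\Sigma$ a smooth complex covector $\zeta$, homogeneous of degree one, which represents one of them. Put $n:=h(\zeta,\cdot)$. Then
$$\xi(v)=\zeta(v)=\xi(n)=\zeta(n)=0,\qquad \zeta(\bar n)\neq0 .$$
Thus $n,\bar n$ form a basis of the complexified screen, and the complex plane
$$\mathcal D:=\operatorname{span}(v,n)$$
is the annihilator of $\operatorname{span}(\xi,\zeta)$.

**Definition** (Tidal scalars). *We put*
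$$\Psi:=B(n,n),\qquad \Phi:=B(n,\bar n),\qquad \Delta:=\Phi^2-|\Psi|^2 .$$
*We call $\Psi$ the* conformal tidal field *and $\Delta$ the* tidal determinant.

Up to a positive factor, $\Delta$ is the determinant of $B$ in a real basis. Other choices of $H$ and $\zeta$ multiply $|\Psi|^2$ and $\Delta$ by smooth positive factors. For a Lorentzian metric, $\Psi$ and $\Phi$ are the Newman-Penrose scalars $\Psi_0$ and $\Phi_{00}$, up to normalisation. In that case, $\Psi$ vanishes on the whole sky exactly when the conformal curvature tensor vanishes at the event.

## 4 Light propagation and the cubic form

**Definition** (Cubic form). *We put $c:=\partial^3H(\zeta,\zeta,\zeta)$, and write $Z\subset\Sigma$ for the zero set of $c$.*

The Taylor series of $H(\xi+s\zeta)$ begins with $cs^3/6$. Other choices of $H$ and $\zeta$ therefore multiply $c$ or $\bar c$ by a non-zero factor, and $Z$ is a well-defined closed set.

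Suppose that the sky is written locally as a graph $p_3=F(p_1,p_2)$. Then $c$ is, up to such a factor, the value of the cubic form $F_{abc}$ on a complex null vector of $F_{ab}$. So $c=0$ says that the former is divisible by the latter. We use the following classical result, in the form given by Nomizu and Pinkall (1988).

**Theorem** (Maschke, Pick, Berwald). *A connected surface with non-degenerate second fundamental form lies on a quadric if and only if its cubic form is everywhere divisible by its second fundamental form.*

Thus a connected open part of a sky lies on a quadric if and only if it lies in $\mathbb PZ$. In particular, the set of Lorentzian events is closed, since its complement is $\pi(\Sigma\setminus Z)$.

The next lemma is the basis of all that follows.

**Lemma** (Transport of the cubic form). *Let $w$ be a smooth local section of $\mathcal D$ over $\Sigma$. Then:*

*(a) $\nabla_{E_w}\zeta\in\operatorname{span}(\xi,\zeta)$.*

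*(b) $E_wc=\lambda c$ for some smooth complex function $\lambda$.*

*Proof.* For arbitrary $(\xi,\zeta)$, let $H_k:=\partial^kH(\zeta,\dots,\zeta)$, evaluated at $\xi$. Let $\delta_w$ denote the derivative when both $\xi$ and $\zeta$ are parallel transported along $w$. Since $\xi+s\zeta$ is then parallel too, (2) gives
$$\delta_wH_k=\frac{d^k}{ds^k}\Big|_{s=0}\Big[\big(\xi(w)+s\zeta(w)\big)\,\mu(\xi+s\zeta)+\big(a(w)H\big)(\xi+s\zeta)\Big].$$
Both sides are polynomial in $w$ and $\zeta$, so the identity extends to complex $w$ and $\zeta$.

For our choices, $\xi(w)=\zeta(w)=0$, so the first term drops out. Moreover, $H_0=H_1=H_2=0$. Leibniz's rule now yields
$$\delta_wH_1=\delta_wH_2=0,\qquad \delta_wH_3=a(w)c .$$
Put $\zeta':=\nabla_{E_w}\zeta$. Along our field $\zeta$ we have
$$E_wH_k=\delta_wH_k+k\,\partial^kH(\zeta,\dots,\zeta,\zeta').$$

*ad (a):* The functions $H_1,H_2$ vanish identically on $\Sigma$, and $E_w$ is tangent to $\Sigma$. The cases $k=1,2$ thus give $\zeta'(v)=\zeta'(n)=0$. Hence $\zeta'=r\xi+t\zeta$ with smooth $r,t$.

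*ad (b):* By homogeneity, $\partial^3H(\zeta,\zeta,\xi)=-h(\zeta,\zeta)=0$. The case $k=3$ thus gives $E_wc=(a(w)+3t)c$. $\square$

Let $D$ be the dilation field on $\Sigma$, given by $\pi_*D=0$ and $\nabla_D\xi=\xi$. Since $c$ is homogeneous, $Dc$ is a multiple of $c$.

**Proposition** (Conservation along light rays). *The set $Z$ is invariant under the Hamiltonian flow of $H$.*

*Proof.* By (2), the Hamiltonian vector field on $\Sigma$ is $E_v-\mu D$. Along each trajectory, $c$ therefore satisfies a linear homogeneous differential equation. $\square$

## 5 From one event to its neighbours

The light rays through an event $e$ sweep out only a hypersurface. To reach a whole neighbourhood of $e$, we use the complex direction $n$ and the curvature.

**Proposition** (Local propagation). *Suppose that $c$ vanishes on a neighbourhood of $\xi_0$ in $\Sigma_e$, and that $\Psi(\xi_0)\neq0$. Suppose also that one of the following holds:*

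*(a) $\Delta(\xi_0)\neq0$.*

*(b) $M$, $\mathcal C$ and $\mathcal P$ are real-analytic.*

*Then $c$ vanishes on a neighbourhood of $\xi_0$ in $\Sigma$.*

*Proof.* We work near $\xi_0$. Let $\mathfrak K$ be the set of complex vector fields $X$ on $\Sigma$ for which $Xc$ is a smooth multiple of $c$. It is closed under combinations with smooth coefficients. It is also closed under brackets, since $Xc=\lambda c$ and $X'c=\lambda'c$ imply $[X,X']c=(X\lambda'-X'\lambda)c$. It contains $D$, and it contains $E_w$ for every section $w$ of $\mathcal D$.

1. *$\mathfrak K$ contains the vertical field $Y$ with value $\eta:=\xi\circ R(v,n)$.*

   By part (a) of lemma (Transport of the cubic form), $\operatorname{span}(\xi,\zeta)$ is parallel along $E_v$ and $E_n$. So is its annihilator $\mathcal D$. By (1), therefore, $[E_v,E_n]=E_w+Y$ for some section $w$ of $\mathcal D$. Hence $Y\in\mathfrak K$. Note that $\eta$ induces the covector $B(n,\cdot)$ on the screen, so that $\eta(n)=\Psi$.

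2. *For coordinates $x^i$ near $e$, there are fields $X_i\in\mathfrak K$ with $\pi_*X_i=\partial/\partial x^i$.*

   By (1), the brackets $[Y,E_v]$ and $[Y,E_n]$ project to $\nabla_Yv=h(\eta,\cdot)$ and $\nabla_Yn$. Now
   $$\xi(\nabla_Yv)=0,\qquad \zeta(\nabla_Yv)=\eta(n)=\Psi,\qquad \xi(\nabla_Yn)=-\eta(n)=-\Psi,$$
   where the last equation comes from differentiating $\xi(n)=0$. Since $\Psi\neq0$, the two projections are independent modulo $\mathcal D$. Together with $v$ and $n$ they form a basis of the complexified tangent space of $M$. Suitable combinations of $E_v,E_n,[Y,E_v],[Y,E_n]$ give the $X_i$.

3. *Case (a).*

   Since $\Delta\neq0$, the covectors $B(n,\cdot)$ and $B(\bar n,\cdot)$ are independent. So $\operatorname{Re}Y$, $\operatorname{Im}Y$ and $D$ span the tangent spaces to the fibres of $\Sigma$. The imaginary part of $X_i$ is vertical. It can thus be written as $\operatorname{Im}(f_iY)+r_iD$, with $f_i$ complex and $r_i$ real. The field
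   $$X_i-f_iY-\sqrt{-1}\,r_iD$$
   is real, belongs to $\mathfrak K$, and projects to $\partial/\partial x^i$. Its flow preserves $Z$, by uniqueness for linear differential equations. Apply the four flows in succession to a neighbourhood of $\xi_0$ in $\Sigma_e$. By the inverse function theorem, the points reached fill a neighbourhood of $\xi_0$ in $\Sigma$.

4. *Case (b).*

   Complete the $x^i$ to analytic coordinates $(x^i,z^a)$ on $\Sigma$. Step 2 gives equations
   $$\frac{\partial c}{\partial x^i}=\lambda_ic-b_i^a\frac{\partial c}{\partial z^a}$$
   with smooth complex coefficients. By induction on the number of $x$-derivatives, all derivatives of $c$ vanish on the given part of $\Sigma_e$. We may choose $H$ and $\zeta$ analytic. Then $c$ is analytic, and so vanishes near $\xi_0$. $\square$

## 6 From a solid angle to the whole sky

So far we obtain skies which are quadratic within some solid angle. A smooth convex surface can agree with an ellipsoid on an open set without being one. The following condition rules this out.

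**Definition** (Regular event). *An event is* regular *if at least one of the following holds:*

*(R1) Its sky is a real-analytic surface.*

*(R2) The points of its sky at which $\Delta$ and $d\Delta$ do not both vanish form a connected dense subset of the sky.*

Every Lorentzian event satisfies (R1). Condition (R2) holds if $\Delta$ has only finitely many zeros on the sky, and more generally if it has only finitely many critical zeros. It permits $\Delta$ to change sign.[^1]

**Proposition** (Rigidity of the sky). *If a non-empty open part of the sky of a regular event $x$ lies on a quadric, then $x$ is Lorentzian.*

*Proof.* Let the quadric be $\{q=0\}$. The quadratic form $q$ has Lorentzian signature, by strong convexity. Fix a timelike vector $t$, and define a function on the sky by $u:=q(\xi)/\xi(t)^2$. It vanishes on an open set, and it suffices to show that it vanishes identically. Under (R1) this is immediate, so assume (R2).

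1. *Locally on the sky there is a smooth one-form $\omega$ with*
   $$\Delta\,du=u\,\omega. \tag{5}$$

   For fixed vectors $w_1,w_2,w_3\in T_xM$, consider the vector field on $T^*_xM$ given by
   $$V(\xi):=\sum_{\text{cyclic}}\xi(w_1)\;\xi\circ R(w_2,w_3).$$
   Its components are quadratic polynomials. The bivector $\sum_{\text{cyclic}}\xi(w_1)\,w_2\wedge w_3$ lies in $\Lambda^2\ker\xi$. By (4), $V$ is tangent to $\Sigma_x$.

   The cubic polynomial $Vq$ therefore vanishes on an open part of the irreducible cone $q=0$. So it is divisible by $q$. It follows that $Vu$ is a smooth multiple of $u$ on all of $\Sigma_x$.

   Bivectors of the above form span $\Lambda^2\ker\xi$. Hence, for any local section $w$ of $\ker\xi$, the field $\xi\circ R(v,w)$ is a smooth combination of fields $V$. It too maps $u$ to a smooth multiple of $u$.

   The tangent plane to the sky is $v^0/\mathbb R\xi$, which is the dual of the screen, and there this field is $B(w,\cdot)$. Let $w$ run through a basis of the screen. Cramer's rule gives (5).

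2. *The function $u$ vanishes identically.*

   Let $G$ be the connected dense set in (R2), and let $O$ be the interior of $\{u=0\}$. Since $O$ meets $G$, it suffices to show that every $\xi\in G\cap\overline O$ belongs to $O$.

   By (5), on a connected open set where $\Delta\neq0$, the function $u$ vanishes either everywhere or nowhere. This settles the case $\Delta(\xi)\neq0$.

   Otherwise $d\Delta(\xi)\neq0$. Choose coordinates $(r,s)$ on a small square around $\xi$, with $r=\Delta$. The set $O$ meets one of the halves $\pm r>0$, so $u=0$ on that half. Hence $u$ vanishes to infinite order along $r=0$.

   On the other half, (5) gives $|r\,\partial_ru|\leq N|u|$ for some constant $N$. Thus $|u|/|r|^N$ is a non-increasing function of $|r|$. It tends to zero as $r\to0$, so it is zero. Hence $\xi\in O$. $\square$

[^1]: For comparison, at a non-flat vacuum event of general relativity, $\Delta=-|\Psi|^2$ has at most four zeros. In a Friedmann universe whose density and pressure have non-zero sum, it has none.

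## 7 From cone structure to Weyl structure

We can now assemble the main result. By claim (Role of the $C^2$ clause), the word 'Lorentzian' in its hypotheses may be replaced by the stronger requirement that the $C^2$ clause of axiom $L_1$ hold at the event.

**Theorem** (EPS from a single event). *Let $(M,\mathcal C,\mathcal P)$ be a connected four-dimensional generalised EPS space. Assume one of the following:*

*(1) Every inextendible light ray contains a Lorentzian event.*

*(2) Regular events are dense, and there is one Lorentzian event at which $\Psi\neq0$ and $\Delta\neq0$ in some direction.*

*(3) Regular events are dense, and the Lorentzian events contain a non-empty open set.*

*(4) The space is real-analytic, and there is one Lorentzian event at which $\Psi\neq0$ in some direction.*

*Then every event is Lorentzian. The cones are the null cones of a smooth conformal structure, and $\mathcal P$ contains exactly one Weyl connection for that structure.*

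*Proof.* We first show that $Z=\Sigma$.

*ad (1):* Every Hamiltonian trajectory in $\Sigma$ meets $Z$. By proposition (Conservation along light rays), it lies in $Z$.

*ad (2), (3), (4):* In each case, regular events are dense. Moreover, the interior $Z^\circ$ of $Z$ is non-empty. This is clear in case (3), and follows from proposition (Local propagation) in cases (2) and (4).

Let $U:=\pi(Z^\circ)$, a non-empty open set. At each event of $U$, an open part of the sky lies on a quadric. By proposition (Rigidity of the sky), the regular events of $U$ are Lorentzian. They are dense in $U$, and the set of Lorentzian events is closed. So all events of $U$ are Lorentzian, and therefore
$$Z^\circ=\pi^{-1}(U).$$
The Hamiltonian flow preserves $Z$, and hence preserves $Z^\circ$. Consequently, a light ray which meets $U$ stays in $U$.

Any two events can be joined by finitely many segments of light rays, traversed in either sense. Indeed, near any event, choose four lightlike vector fields forming a basis. Follow four successive light rays, each starting along the corresponding field, for parameter times $t_1,\dots,t_4$. The endpoint map is a local diffeomorphism at $t_1=\dots=t_4=0$. So the classes of events joinable in this way are open, and $M$ is connected.

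It follows that $U=M$ and $Z=\Sigma$.

In all four cases, then, every event is Lorentzian. The quadric at an event is fixed by nine suitable points on it, and these can be chosen to depend smoothly on the event. So the cones come from a smooth conformal class $[g_{\mu\nu}]$, whose null geodesics are the light rays.

We now apply Matveev and Scholz (2020, theorem 1). It concerns a metric of indefinite signature in dimension at least three. If the null geodesics of this metric are unparameterised geodesics of a torsion-free connection, then that connection differs from the Levi-Civita connection by
$$\varphi^\mu g_{\nu\lambda}+\delta^\mu_{\nu}\psi_\lambda+\delta^\mu_\lambda\psi_\nu$$
for some one-forms $\varphi,\psi$. It is therefore projectively equivalent to a Weyl connection. The latter is unique by Weyl (1921). $\square$

The last step of the EPS scheme now applies without change (Linnemann and Read, 2021, §7).

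**Corollary** (Lorentzian structure). *Suppose in addition that there is no second clock effect. Then, on each simply connected open set, light rays and particles are the null and timelike geodesics of a Lorentzian metric, which is unique up to a constant factor.*

## 8 Evaluating the weakened scheme

### 8.1 Limitations

We give three examples. They show that, in case (2) of the theorem, one cannot omit the Lorentzian event, the condition $\Psi\neq0$, or the density of regular events.

Use coordinates $(T,x^1,x^2,x^3)$, and normalise covectors as $\xi=dT+p_i\,dx^i$. The vectors $w_i=\partial/\partial x^i-p_i\,\partial/\partial T$ span $\ker\xi$. Their horizontal lifts induce the fields
$$E_i=\frac{\partial}{\partial x^i}-p_i\frac{\partial}{\partial T}+M_{ij}\frac{\partial}{\partial p_j},\qquad M_{ij}:=\xi\big(\Gamma(w_i,w_j)\big).$$
By lemma (Compatibility equation), a family of strongly convex skies defines a generalised EPS space exactly when the $E_i$ are tangent to it. Christoffel symbols which are not listed below are zero.

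**Claim** (The Lorentzian event is needed). *On any compact time interval, every spatially flat Friedmann universe is a $C^\infty$ limit of generalised EPS spaces in which every event is regular and none is Lorentzian.*

*Proof.* Putting $k=a^{-2}$ and $dT=a^{-2}dt$ brings the metric $-dt^2+a(t)^2|dx|^2$ into the form $-k^{-2}dT^2+k^{-1}|dx|^2$. Its skies are $|p|^2=k(T)$. Its only non-zero Christoffel symbols are
$$\Gamma^T_{ij}=-\tfrac12k'\delta_{ij},\qquad \Gamma^T_{TT}=-\frac{k'}{k},\qquad \Gamma^i_{Tj}=\Gamma^i_{jT}=-\frac{k'}{2k}\delta^i_j .$$
A projective change by the one-form $k'dT/(2k)$ removes all but the first.

Let $\varepsilon>0$ be so small that $\kappa:=1-2\varepsilon^2k$ is positive, and put $f:=-k'/(2\kappa)$. Let $m$ range over the four vectors $(\pm1,\pm1,\pm1)$ with $m_1m_2m_3=1$. Define the skies by
$$\Pi(p):=\prod_m(1+\varepsilon\,m\cdot p)=\kappa(T),$$
within the tetrahedron where all four factors are positive. On this tetrahedron, $\log\Pi$ has negative definite Hessian. It has its maximum $0$ at $p=0$, and tends to $-\infty$ at the boundary. Since $0<\kappa<1$, the skies are analytic, strongly convex spheres.

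With $\epsilon_{ijl}$ the permutation symbol, define the connection by
$$\Gamma^T_{ij}=f\delta_{ij},\qquad \Gamma^T_{TT}=-\varepsilon^2f,\qquad \Gamma^l_{ij}=\varepsilon f\,|\epsilon_{ijl}| .$$
Then $M_{ij}=f(\delta_{ij}+\varepsilon|\epsilon_{ijl}|p_l-\varepsilon^2p_ip_j)$. The identity $|\epsilon_{ijl}|m_jp_l=m_i(m\cdot p)-p_i$ gives
$$M_{ij}m_j=f\,(m_i-\varepsilon p_i)(1+\varepsilon\,m\cdot p).$$
The four vectors $m$ sum to zero, so
$$E_i\log\Pi=-4\varepsilon^2fp_i=\frac{2\varepsilon^2k'}{\kappa}\,p_i=E_i\log\kappa .$$
This proves compatibility.

Expanded, the equation of the sky reads
$$|p|^2-4\varepsilon\,p_1p_2p_3-\frac{\varepsilon^2}{2}\Big(\sum_ip_i^4-2\sum_{i<j}p_i^2p_j^2\Big)=k .$$
As $\varepsilon\to0$, both the skies and the connection converge to those above.

Finally, the sky has tetrahedral symmetry. If it were an ellipsoid, it would be a sphere centred at $p=0$. It would then be invariant under $p\mapsto-p$, which the cubic term prevents. $\square$

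**Claim** (The conformal tidal field is needed). *There is a real-analytic generalised EPS space whose Lorentzian events are exactly those of one worldline, and on that worldline $\Delta>0$ in every direction.*

*Proof.* Let $A(s)$ and $L(s)$ solve the following system, where $l:=L'/L$ and $A(0)=L(0)=1$:
$$A'=-3(1+sl),\qquad 8lA^2=36A(1+sl)-9sL(3+sl). \tag{6}$$
The second equation can be solved for $l$ near $s=0$, with $l(0)=9/2$. So an analytic solution exists there.

Work near $(T,x)=(1,0)$. Put $\rho=|x|^2$, $y=x\cdot p$ and $s=T\rho$. Define the following analytic functions of $(T,\rho)$, with subscripts $T$ and $\rho$ denoting derivatives:
$$
\begin{gathered}
K=T^3L(s),\qquad b=\frac{A(s)-1}{\rho},\qquad f=-\frac{K_T}{2A},\qquad \alpha=\frac{K_\rho}{K}=Tl,\\
\beta=-\alpha-b(1+\alpha\rho),\qquad \gamma=\tfrac32f-b_\rho+\tfrac13\alpha b .
\end{gathered}
$$
The two equations (6) are equivalent to
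$$b_T=-3(1+\alpha\rho),\qquad \alpha+\beta+\gamma\rho=\tfrac23\alpha .$$

Take the connection
$$\Gamma^T_{ij}=Af\,\delta_{ij}-bf\,x_ix_j,\qquad \Gamma^r_{ij}=\alpha(x_i\delta_{jr}+x_j\delta_{ir})+\beta x_r\delta_{ij}+\gamma x_ix_jx_r .$$
Then $E_iT=-p_i$, $E_i\rho=2x_i$, and
$$
\begin{aligned}
E_i|p|^2&=2\big(Af+(\alpha+\beta)y\big)p_i+2\big(\alpha|p|^2-bfy+\gamma y^2\big)x_i,\\
E_iy&=(1+\alpha\rho)p_i+\big(f+\tfrac23\alpha y\big)x_i .
\end{aligned}
$$
Put $G:=|p|^2+by^2-y^3-K$. In $E_iG$, the coefficient of $p_i$ is
$$(2Af+K_T)+2\big(\alpha+\beta+b(1+\alpha\rho)\big)y-\big(b_T+3(1+\alpha\rho)\big)y^2=0 .$$
The coefficient of $x_i$ is
$$2\alpha|p|^2+\big(2\gamma+\tfrac43\alpha b-3f+2b_\rho\big)y^2-2\alpha y^3-2K_\rho=2\alpha G .$$
So the $E_i$ are tangent to $G=0$.

At $x=0$, this surface is the sphere $|p|^2=T^3$. For small $x$ it has a strongly convex component close to that sphere, which we take as the sky. Suppose that this component were a quadric for some $x\neq0$. Then $G$ would have a linear factor in $p$. The cubic part of $G$ forces that factor to be $y-\text{const}$. But $G$ vanishes identically on no plane $y=\text{const}$. So the Lorentzian events are those with $x=0$.

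At $x=0$ we have $Af=-\tfrac32T^2$ and $\alpha-\beta=6T$. Hence
$$R(\partial_T,\partial_i)\partial_j=-3T\delta_{ij}\partial_T,\qquad R(\partial_i,\partial_j)\partial_r=6T(\delta_{ir}\partial_j-\delta_{jr}\partial_i).$$
For spatial vectors $w,w'$ orthogonal to $p$, this gives $B(w,w')=3T\,dT(v)\,w\cdot w'$. So $\Delta>0$ and $\Psi=0$. $\square$

Thus, in cases (2) and (4), the condition $\Psi\neq0$ cannot be weakened to the non-vanishing of projective curvature.

**Claim** (Regularity is needed). *Cases (2) and (3) of the theorem are false without the density of regular events.*

*Proof.* Take $\Gamma=0$. Let $k(s)=1$ for $s\leq0$, and $k(s)=1+e^{-1/s}$ for $s>0$. Near the origin, take as sky the component of
$$|p|^2=k(T+x\cdot p)$$
close to the unit sphere.[^2] Since $E_ip_j=0=E_i(T+x\cdot p)$, this is a generalised EPS space.

The region $T<-|x|$ is part of Minkowski spacetime. For $|T|<|x|$, the sky contains an open part of the unit sphere but not all of it, so the event is not Lorentzian. This refutes the unrestricted version of (3).

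For (2), modify the Minkowski metric within a small ball in the region $T<-|x|$, so that its curvature at the centre is non-zero and Ricci-flat. Use the cones and geodesics of the modified metric in that ball. $\square$

The theorem has further limits. It assumes smooth, strongly convex cones and dimension four. It concerns exact quadraticity, and gives no bound on the effect of experimental error. We do not claim that (R1) and (R2) are the weakest possible regularity conditions, or that $\Delta\neq0$ is needed in case (2). Nor have we classified the spaces which have no Lorentzian event.

[^2]: This is a version of the cones of lines tangent to a fixed hypersurface which underlie timelike Hilbert geometry (Busemann, 1967; Papadopoulos and Yamada, 2019).

### 8.2 Readings

**The $C^2$ clause as a calibration:** In the original scheme, the clause is a law imposed throughout spacetime. Under the hypotheses of case (2), it has the status of a single calibration. Once it holds at one event, the compatibility of light and free fall carries it to all others. By proposition (Local propagation), even one solid angle at that event suffices, provided that it contains a direction with $\Psi\neq0$ and $\Delta\neq0$.

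**The Finslerian alternative:** Linnemann and Read (2021) doubt that EPS-style considerations single out Lorentzian spacetimes among Finslerian ones. Our Friedmann deformations support that doubt. The theorem shows, however, that the alternative is a global one. If regular events are dense, a spacetime cannot be Lorentzian in one open region and non-Lorentzian in another.
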